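# Precision Limits of Quantum Sensing in Correlated Gaussian Quantum Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within a factor $\sqrt e$, the smallest uncertainty with which a finite-dimensional probe can estimate a frequency in a Gaussian quantum environment with arbitrary continuous spatio-temporal correlations. The result holds for every probe size and sensing time, and allows entanglement, ancillas, fast control and feedback. It takes the form of a convex program involving only the symmetrized noise correlations. Asymmetric spectra, which can degrade conventional Ramsey interferometry exponentially in the probe number $N$, thus change the optimal uncertainty by at most $\sqrt e$. We derive a necessary and sufficient condition for Heisenberg scaling in time, with exact coefficients, and solve the collective spin-boson model asymptotically. There, whenever the bath limits precision, additional probes act only as an extra sensing time proportional to $\ln\ln N$.

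---

Entanglement among $N$ probes can lower the uncertainty of a frequency estimate from the standard quantum limit (SQL), $N^{-1/2}$, to the Heisenberg limit, $N^{-1}$. For Markovian noise, it is known how much of the quantum advantage survives under the best possible control: Heisenberg scaling in time is attainable exactly when the signal lies outside the Lindblad span [1,2].

Correlated noise is less well understood. Beaudoin, Norris and Viola [3] showed that a common quantum bath entangles the probes, and that this can increase the uncertainty of a collective-spin readout exponentially in $N$. For collective bosonic noise they obtained optimal scalings $N^{-1/4}$ for coherent spin states and $N^{-5/12}$ for one-axis twisted states. Greenberger-Horne-Zeilinger (GHZ) states were later shown to be insensitive to this entanglement [4]. Recent bounds over all input states concern *classical* noise. With independent shots, collective colored dephasing limits precision to the SQL even under collective open-loop control, which leaves room for a constant-factor gain [5]. If the noise persists between shots, its zero-frequency spectrum gives an asymptotic bound, which is trivial when that spectrum vanishes [6]. Adaptive bounds for noise with classical memory appear in Ref. [7].

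For a bath with *quantum* memory, the general bounds of Ref. [8] are evaluated numerically and need not be tight. Conditions for Heisenberg scaling have been obtained for particular noise models and forms of control [9–11]. To our knowledge, matching upper and lower bounds over all protocols have not been available for a general Gaussian bath.

In this Letter, we provide such bounds, with no weak-coupling, Markov or large-$N$ approximation. We then use them to find the long-time precision under stationary noise, and the ultimate precision in the spin-boson model of Ref. [3], both when the bath persists and when it is reset between shots. All proofs are in the Supplemental Material.

*Controlled sensing in a Gaussian bath: Setting.—* In the interaction picture of the bath, with $\hbar=1$, a finite-dimensional probe evolves for $0\le t\le T$ under

$$H(t)=b\,G(t)+\sum_n A_n(t)\,B_n(t).\tag{1}$$

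Here $b$ is the unknown frequency, the sum is finite, and $G,A_n$ are piecewise continuous Hermitian probe operators, which need not commute. The Hermitian bath operators $B_n$ have zero mean and obey Wick's theorem. We assume that $C_{nm}(t,t')\equiv\langle B_n(t)B_m(t')\rangle$ is continuous, but not that it is stationary. Its real part $C^+$ carries the classical spectra, and its imaginary part carries the quantum spectra. The model of Ref. [3] has $G=J_z$ and $A_n=\sigma^z_n/2$.

A *protocol* starts from any state of the probe and noiseless ancillas, uncorrelated with the bath. It may apply any bounded control Hamiltonian and any finite number of instantaneous operations to them, all independent of $b$. Repeated Ramsey shots, feedback and error correction are included. Let $F$ be the supremum over protocols of the quantum Fisher information (QFI) of the output. The optimal uncertainty of a locally unbiased estimate is then $\Delta b_{\rm opt}=F^{-1/2}$. Since a control can cancel a known offset, we evaluate $F$ at $b=0$.

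*Controlled sensing in a Gaussian bath: Results.—* Call $D(t)$ *admissible* if it is a difference of two probe density matrices at each time. With $u_n(t)\equiv{\rm Tr}[D(t)A_n(t)]$, define the signal gain and decay parameter

$$\varphi\equiv\int_0^T\!dt\,{\rm Tr}[D(t)G(t)],\qquad \chi\equiv\sum_{nm}\int_0^T\!\!\int_0^T\!dt\,dt'\,u_n(t)\,C^+_{nm}(t,t')\,u_m(t'),\tag{2}$$

and consider the convex program

$$K\equiv\max\{\varphi:\ D\text{ admissible},\ \chi\le1\}.\tag{3}$$

Our main result is that, for every model of the form (1) and every $T$,

$$\boxed{\ K^2/e\ \le\ F\ \le\ K^2 .\ }\tag{4}$$

More precisely, every admissible $D$ gives

$$F\ge\max\Big\{\varphi^2e^{-\chi},\ \frac{\varphi^2}{\chi+\pi^2}\Big\}.\tag{5}$$

The upper bound in Eq. (4) is attained without noise, and the constant $e$ cannot be replaced by any number below 2.

For the upper bound, we move part of the signal into a displacement of the bath and bound the rest as if it were noiseless. This builds on variational purifications [12,13]. For the lower bound, we use a time-dependent version of the two-branch codes of Ref. [2], protected by dynamical decoupling [9]. The central observation is that the two constructions are convex duals of each other. Three consequences follow.

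(i) *Quantum spectra.* $K$ depends only on $C^+$. Two baths with the same classical spectra therefore have values of $\Delta b_{\rm opt}$ within a factor $\sqrt e$, for every $N$ and $T$. For collective dephasing, Ref. [3] noted that the bath-induced entanglement is a $b$-independent unitary, which a noise-adapted measurement can undo. That argument does not extend to noncommuting couplings or general controls, whereas Eq. (4) does.

(ii) *Dephasing.* For $G=J_z$ and $A_n=\sigma_n^z/2$, admissibility reduces to $|u_n|\le1$. The value $K^2/e$ is approached with a GHZ state, single-qubit $\pi$ pulses and a parity readout. No ancilla and no knowledge of the quantum spectra are required. For collective noise, collective pulses suffice.

(iii) *Long times.* Let $G$ and $A_n$ be constant, and let the noise be stationary with $\int(1+|t|)\|C^+(t)\|dt<\infty$. Define $S_0\equiv\int_{-\infty}^\infty C^+(t)dt$ and, for a real vector $w$, $G_w\equiv G-\sum_n(S_0w)_nA_n$. Let "spr" denote the largest minus the smallest eigenvalue. Then

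$$\lim_{T\to\infty}F/T^2=\min_w\,({\rm spr}\,G_w)^2,\tag{6}$$

and, if this vanishes,

$$\lim_{T\to\infty}F/T=\min\{w^{\sf T}S_0w:\ G_w\propto\mathbb 1\}.\tag{7}$$

Heisenberg scaling in time is thus possible if and only if the signal lies outside the span of the identity and the couplings that carry zero-frequency noise. As in Refs. [9,10], and unlike in the Lindblad span, products of couplings do not enter. Equation (7) extends the bound of Ref. [6] to quantum and noncommuting noise, and shows that it is attained.

*Collective bosonic noise.—* We now take a single coupling $A=G=J_z$ and the vacuum bath of Ref. [3]:

$$C(t)=\int_0^\infty\! d\Omega\,I(\Omega)e^{-i\Omega t},\qquad I(\Omega)=\alpha\,\omega_c^{1-s}\Omega^se^{-\Omega/\omega_c},\quad s\ge0 .$$

The normalization is $C(0)=\chi_0^2=\alpha\Gamma(s+1)\omega_c^2$.

(i) *Persistent bath.* For $N\ge3$, define

$$\Theta\equiv\omega_cT+\frac2\pi\ln\ln N,\qquad F_{\rm B}\equiv\frac{\gamma_s\,\Theta^{s+1}}{\alpha\,\omega_c^2},\qquad\gamma_s\equiv\frac{2^{-2s-1}}{\Gamma(\frac{s+1}2)\Gamma(\frac{s+3}2)}.\tag{8}$$

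Fix $\alpha,s,\omega_c$ and $T_0>0$. Along any sequence of pairs $(N,T)$ with $T\ge T_0$ and $\Theta\to\infty$,

$$F\asymp\min\{N^2T^2,\ F_{\rm B}\},\tag{9}$$

where $\asymp$ means equality up to bounded factors. The ratio of the two sides tends to 1 whenever $N^2T^2/F_{\rm B}$ tends to $0$ or $\infty$.

At fixed $T$, the best possible scaling is therefore $\Delta b_{\rm opt}\propto(\ln\ln N)^{-(s+1)/2}$. No power of $N$ is attainable, so the scalings $N^{-1/4}$ and $N^{-5/12}$ rely on a bath that is renewed after each shot. The same caveat was raised for classical noise in Ref. [6].

At long times, the optimum is far better than the $T^{-1/2}$ law of repeated short shots. For $s=3$, the example of Ref. [3], the bath-limited uncertainty is $16\sqrt\alpha\,\omega_c/\Theta^2$. For $\omega_cT\gg16\sqrt\alpha\,N$ it crosses over to the exact Heisenberg limit $1/(NT)$, which a GHZ state reaches if its coupling is switched smoothly. Quadratic growth of the single-qubit QFI in a super-Ohmic vacuum is known [14]. Equation (9) adds the optimum over all protocols, its prefactor, and its dependence on $N$. If each qubit instead has a private copy of the bath, the same proof gives $F\asymp\min\{N^2T^2,NF_{\rm B}\}$.

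(ii) *Reset bath.* Suppose, as in Refs. [3,5], that every shot sees a fresh bath and that only classical information passes between shots. The figure of merit is then $T\Delta b^2_{\rm opt}=\inf_{t\le T}t/F(t)$, with any protocol allowed within a shot. For fixed $T$ and $N\to\infty$,

$$2-o(1)\ \le\ \frac{NT}{\chi_0}\,\Delta b_{\rm opt}^2\ \le\ \sqrt{2e}.\tag{10}$$

The right side is the value for a freely evolving GHZ state. The left side equals the bound found in Ref. [5] for classical noise *without* control. We find that it survives quantum noise, ancillas and arbitrary control. All of these together improve on the free GHZ uncertainty by at most a factor $(e/2)^{1/4}\approx1.08$.

*Discussion.—* Equation (4) reduces the search over all sensing protocols to the design of a filter. It also has a single-run meaning: a shift of order $1/K$ in $b$ can be detected with constant advantage over guessing, whereas a much smaller shift cannot.

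The lower bounds assume that $C^+$ is known and that controls are ideal and arbitrarily fast. The $\ln\ln N$ term, in particular, should be read as a limit on what more probes can achieve rather than as a practical gain. Strictly white noise is excluded by the continuity of $C$. We have not found $F$ exactly in the crossover $\chi\sim1$, and the best constant in Eq. (4) is only known to lie between 2 and $e$.

In summary, the classical spectra of a Gaussian bath fix the ultimate sensing precision up to a universal constant. The exponential penalty from quantum spectra belongs to particular states and readouts, and an explicit protocol avoids it.

---

# Supplemental Material

## I. Bounds for an arbitrary Gaussian bath

### A. Fock representation and duality

Since $C$ is a continuous positive semidefinite kernel, there are vectors $v_n(t)$ in a complex Hilbert space, continuous in $t$, with $\langle v_n(t),v_m(t')\rangle=C_{nm}(t,t')$. Let $X(v)\equiv a(v)+a^\dagger(v)$ be the field operator on the associated Fock space.

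The operators $X(v_n(t))$ have the same vacuum moments as the $B_n(t)$. The $j$th term of the Dyson series, applied to the initial state, has norm at most $c^j/\sqrt{j!}$, uniformly in the controls and in bounded complex $b$. The series and its $b$-derivative thus converge, and the output of any protocol depends on the bath only through $C$. We may therefore take $B_n(t)=X(v_n(t))$, with the bath in $|0\rangle$.

For admissible $D$, let $x\equiv\sum_n\int u_nv_n\,dt$, so that $\chi=\|x\|^2$. For any vector $\eta$, let

$$f_n(t)\equiv{\rm Re}\langle v_n(t),\eta\rangle,\qquad r(\eta)\equiv\int_0^T\!dt\ {\rm spr}\Big[G-\sum_nf_nA_n\Big].$$

We claim that

$$K=\inf_\eta\,[\,r(\eta)+\|\eta\|\,].\tag{S1}$$

Consider $\mathcal L(D,\eta)\equiv\varphi-{\rm Re}\langle x,\eta\rangle+\|\eta\|$. Its infimum over $\eta$ is $\varphi$ if $\|x\|\le1$, and $-\infty$ otherwise. Its maximum over $D$ is $r(\eta)+\|\eta\|$, because the largest value of ${\rm Tr}[(\rho_+-\rho_-)O]$ over density matrices is ${\rm spr}\,O$.

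The admissible $D$ form a convex, weak-* compact subset of $L^\infty$. The function $\mathcal L$ is affine and weak-* continuous in $D$, and convex and continuous in $\eta$. Sion's minimax theorem [15] allows the two optimizations to be exchanged, which proves Eq. (S1).

### B. Upper bound

By enlarging the ancilla, we write any protocol as a pure input $|\psi\rangle$ and a control propagator $U_c(t)$. Let $\tilde O\equiv U_c^\dagger OU_c$. Fix $\eta$, and set $R(t)\equiv G-\sum_nf_nA_n-c(t)\mathbb 1$, where the scalar $c(t)$ is chosen so that $\|R\|=\frac12{\rm spr}\,R$.

The bath displacement $W_b\equiv\exp\{\frac b2[a^\dagger(\eta)-a(\eta)]\}$ obeys $W_b^\dagger B_nW_b=B_n+bf_n$. Hence

$$\tilde H=W_b^\dagger\Big[b\tilde R+\sum_n\tilde A_nB_n\Big]W_b+b\,c(t).$$

Let $U_b(t)$ be the propagator of the bracket. The final factor $W_b^\dagger$ acts only on the bath and drops out of the partial trace. Up to the fixed unitary $U_c(T)$, the output is therefore purified by $|\Xi_b\rangle\equiv U_b(T)W_b|\psi,0\rangle$. At $b=0$,

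$$\partial_b|\Xi_b\rangle=U_0(T)\big[-iR_H+\tfrac12X(\eta)\big]|\psi,0\rangle,\qquad R_H\equiv\int_0^T\!dt\,U_0^\dagger(t)\tilde R(t)U_0(t),$$

with $\|R_H\|\le r/2$. The QFI of the output is at most

$$4\|\partial_b\Xi_b\|^2=4\langle R_H^2\rangle+\|\eta\|^2+2i\langle[R_H,X(\eta)]\rangle .$$

By the Cauchy-Schwarz inequality, the last term is at most $2r\|\eta\|$ in modulus. Thus $F\le(r+\|\eta\|)^2$ for every $\eta$, and Eq. (S1) gives $F\le K^2$.

The last term can be bounded in a second way. Conjugation by $e^{i\epsilon X(\eta)}$ shifts $B_n$ by $2\epsilon\,{\rm Im}\langle v_n,\eta\rangle$. By Duhamel's formula, it changes $U_0(t)$, up to a phase, by at most $|\epsilon|\kappa$ in norm, where

$$\kappa\equiv\int_0^T\!dt\ {\rm spr}\Big[\sum_n{\rm Im}\langle v_n,\eta\rangle A_n\Big].$$

It then changes $R_H$ by at most $|\epsilon|\kappa r$. Letting $\epsilon\to0$ gives $|\langle[R_H,X(\eta)]\rangle|\le\kappa r$, so that

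$$F\le r^2+\|\eta\|^2+2r\min\{\|\eta\|,\kappa\}.\tag{S2}$$

As an example, take one qubit with $G=A=\sigma^z/2$ and $C=1/T^2$, for which $K=T$. With $v=1/T$ and $\eta=T/2$, Eq. (S2) gives $F\le K^2/2$. This shows that $e$ cannot be lowered below 2.

Duhamel's formula and the overlap of coherent states also give $\|\Xi_b-\Xi_{b'}\|\le|b-b'|(r+\|\eta\|)/2$. The trace distance between the outputs of any protocol at $b$ and $b'$ is therefore at most $|b-b'|K/2$.

### C. Lower bounds

Averaging $D$ over a fine partition of $[0,T]$ preserves admissibility, and changes $\varphi$ and $\chi$ arbitrarily little. We may thus take $D=\rho_+-\rho_-$ piecewise constant. Introduce an ancillary pointer with finitely many levels $p\in[-\frac12,\frac12]$, and let

$$\rho_p(t)\equiv(\tfrac12+p)\rho_+(t)+(\tfrac12-p)\rho_-(t).$$

Prepare the pointer in $\sum_p\psi_p|p\rangle$. Prepare the probe and an ancillary copy of it in a fixed joint state $|o\rangle$. Choose piecewise constant unitaries $V_p(t)$ such that $V_p(t)|o\rangle$ purifies $\rho_p(t)$. With $Z\equiv2|o\rangle\langle o|-\mathbb 1$ and a square wave $m_k(t)=\pm1$ having $k$ periods, apply the control

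$$U_c(t)=\sum_p|p\rangle\langle p|\otimes V_p(t)\,Z^{[1-m_k(t)]/2}.$$

Each probe operator $O$ then becomes $\tilde O=\bar O+m_k(t)O'$, where $\bar O$ and $O'$ do not depend on $k$, and

$$\bar O\,|p,o\rangle={\rm Tr}[\rho_pO]\,|p,o\rangle .$$

Insert this into the Dyson series. Each term containing a factor $m_k$ vanishes as $k\to\infty$, by the Riemann-Lebesgue lemma. The uniform bound of Sec. I A lets us take the limit term by term. Hence the state and its $b$-derivative converge to those obtained by evolving the bath, in branch $p$, under ${\rm Tr}_{\rm probe}[\rho_p(t)H(t)]$.

This Hamiltonian is affine in $p$ and linear in the fields, so its Magnus expansion ends with a scalar second-order term. The propagator of branch $p$ is therefore $e^{-ib\varphi p}e^{-ipX(x)}$, multiplied on the left by a $p$-independent bath unitary and by a $b$-independent phase. That phase is the only place where the quantum spectra enter, and it does not affect the QFI. Removing it and tracing out the bath leaves the pointer state

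$$\varrho_{pp'}=\psi_p\psi_{p'}^*\exp\big[-ib\varphi(p-p')-\tfrac12\chi(p-p')^2\big].\tag{S3}$$

The QFI is the supremum of $2{\rm Tr}[L\,\partial_b\varrho]-{\rm Tr}[L^2\varrho]$ over bounded Hermitian $L$, and so is lower semicontinuous. It follows that $F$ is at least the QFI of Eq. (S3), or of any limit of such states.

• *Two levels.* An equal superposition of $p=\pm\frac12$ has QFI $\varphi^2e^{-\chi}$. Taking the maximizer of Eq. (3) gives $F\ge K^2/e$. The states at $0$ and $b$ have trace distance $e^{-\chi/2}|\sin(b\varphi/2)|$, which completes the single-run statement.

• *Many levels.* Let the grid become dense, with $\psi(p)=\sqrt2\cos\pi p$, the profile known to be asymptotically optimal for phase diffusion [16]. The variable conjugate to $p$ has initial variance $\int|\psi'|^2dp=\pi^2$. Equation (S3) shifts it by a Gaussian variable of mean $b\varphi$ and variance $\chi$. Measuring it gives an unbiased estimate of $b$ with variance $(\chi+\pi^2)/\varphi^2$. This completes the proof of Eq. (5).

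### D. Dephasing

For $G=J_z$ and $A_n=\sigma_n^z/2$, admissibility implies $|u_n|\le1$ and $\varphi=\sum_n\int u_n\,dt$. Every such $u_n$ is realized by $\rho_\pm=\bigotimes_n(\mathbb 1\pm u_n\sigma^z_n)/2$.

A sequence of $\pi$ pulses modulates $\sigma_n^z$ by a step function $y_n(t)=\pm1$. Such functions are weak-* dense in $\{|u_n|\le1\}$, and $\varphi$ and $\chi$ are weak-* continuous because $C$ is continuous. The two branches of a GHZ state evolve under $\pm\frac12\sum_ny_n(b+B_n)$, so their second-order Magnus phases are equal, as observed in Ref. [4]. Their coherence is multiplied by $e^{-ib\varphi-\chi/2}$, and a parity measurement in quadrature has Fisher information $\varphi^2e^{-\chi}$.

For collective noise only $\sum_nu_n$ matters, so all $y_n$ may be taken equal.

## II. Long-time limit

Take $\eta=\sum_m\int_0^Tw_mv_m(t)\,dt$. The moment condition on $C^+$ gives

$$\int_0^T|f(t)-S_0w|\,dt=O(1),\qquad\|\eta\|^2=Tw^{\sf T}S_0w+O(1).$$

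Equation (S1) then yields $K\le T\,{\rm spr}\,G_w+(Tw^{\sf T}S_0w)^{1/2}+O(1)$. This proves the upper bounds in Eqs. (6) and (7).

For the lower bound in Eq. (6), the minimax argument of Sec. I A, now in finite dimension, gives a constant admissible $D$ with $S_0u=0$ and ${\rm Tr}[DG]=\min_w{\rm spr}\,G_w$. Use $y(t/T)D$, where $0\le y\le1$ is smooth and supported in $(0,1)$. Let $q$ be the autocorrelation function of $y$. Since $u^{\sf T}S_0u=0$,

$$\chi=\int dt\ u^{\sf T}C^+(t)u\ \,T\,[q(t/T)-q(0)].$$

The factor $T[q(t/T)-q(0)]$ is bounded by $|t|\max|q'|$ and tends to $tq'(0)=0$. Hence $\chi\to0$ by dominated convergence. The first bound in Eq. (5), with $\int y\to1$, proves Eq. (6).

For Eq. (7), a constant $D$ has $\varphi=T\,{\rm Tr}[DG]$ and $\chi=Tu^{\sf T}S_0u+O(1)$. The second bound in Eq. (5) gives

$$\liminf_{T\to\infty}F/T\ \ge\ \sup_D\frac{({\rm Tr}[DG])^2}{u^{\sf T}S_0u}.$$

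The ratio is scale invariant, so $D$ may range over all traceless Hermitian matrices with $S_0u\ne0$. The supremum is the least squared norm of a vector $z$ such that ${\rm Tr}[DG]=z^{\sf T}S_0^{1/2}u$ for all traceless $D$. Writing $z=S_0^{1/2}w$ gives the right side of Eq. (7).

## III. Collective bosonic noise with a persistent bath

We set $\omega_c=1$, center the sensing interval at $t=0$, and write $\hat u(\Omega)\equiv\int u(t)e^{i\Omega t}dt$. The model then has

$$|u|\le N,\qquad\varphi=\hat u(0),\qquad\chi[u]=\alpha\int_0^\infty\Omega^se^{-\Omega}|\hat u|^2d\Omega,\qquad v(t)=\sqrt{I(\Omega)}\,e^{i\Omega t}.$$

Constants $c>0$ may change from line to line. They may depend on $\alpha,s,T_0$ and on auxiliary parameters $\delta,\lambda\in(0,1)$, but not on $N$ or $T$. It suffices to treat sequences along which $N^2T^2/F_{\rm B}$ has a limit in $[0,\infty]$.

### A. Optimal window without a cutoff

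Let $\Lambda(L)\equiv\gamma_sL^{s+1}/\alpha$, so that $F_{\rm B}=\Lambda(\Theta)$. For bounded real $w$ supported in $[-L/2,L/2]$,

$$\hat w(0)^2\le\Lambda(L)\ \alpha\int_0^\infty\Omega^s|\hat w|^2d\Omega,\tag{S4}$$

with equality for $w\propto(1-4t^2/L^2)^{s/2}$. This inequality is classical [17], and its discrete analogue governs the best linear estimate of a mean [18].

To check the constant, put $\nu=(s-1)/2$ and $j_\nu(z)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z)$, and assume that the right side is finite. The Paley-Wiener theorem for the Hankel transform [19] states that an even entire function of exponential type $L/2$ in $L^2(\Omega^sd\Omega)$ has a Hankel transform supported in $[0,L/2]$. Thus

$${\rm Re}\,\hat w(\Omega)=\int_0^{L/2}\zeta(t)j_\nu(\Omega t)\,t^sdt,\qquad\int_0^\infty\Omega^s({\rm Re}\,\hat w)^2d\Omega=4^\nu\Gamma(\nu+1)^2\int_0^{L/2}\zeta^2t^sdt .$$

The Cauchy-Schwarz inequality applied to $\hat w(0)=\int\zeta\,t^sdt$ gives Eq. (S4). Equality holds for constant $\zeta$, that is, for $\hat w\propto j_{\nu+1}(\Omega L/2)$. By Poisson's integral, this is the stated window.

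### B. Upper bound

Clearly $K\le NT$. To prove $K^2\le[1+o(1)]F_{\rm B}$, we smooth $u$ with a kernel that imitates the spectral cutoff.

Let $k_0(t)\propto\exp\{-\cosh[\pi(1-\delta)t]\}$ have unit integral. It is entire and decays rapidly throughout $|{\rm Im}\,t|\le\frac12$. Shifting the contour shows that $e^{|\Omega|}|\hat k_0(\Omega)|^2$ is bounded. This function is also continuous and equals 1 at $\Omega=0$. Convolving $k_0$ with a uniform density of large enough width, depending only on $\delta$, therefore gives a kernel $k$ with

$$\hat k(0)=1,\qquad|\hat k(\Omega)|^2\le(1+\delta)e^{-|\Omega|}.$$

The kernel and each of its derivatives are $O(\exp[-c\,e^{\pi(1-\delta)|t|}])$.

Let $k_1$ be $k$ multiplied by a smooth step that rises from 0 at $|t|=d-1$ to 1 at $|t|=d$, where

$$d=\frac{\ln\ln[N(2+T)]}{\pi(1-\delta)}+d_0 .$$

For a large enough constant $d_0$, integration by parts gives

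$$|\hat k_1(\Omega)|\le(1+|\Omega|)^{-s-1}[N(2+T)]^{-2}.$$

Now let $|u|\le N$ and $\chi[u]\le1$. The function $w=u*(k-k_1)$ is supported in an interval of length $T+2d$, and $\hat w(0)=[1+o(1)]\varphi$. Since $|\hat u|\le NT$, the triangle inequality gives

$$\Big(\alpha\int_0^\infty\Omega^s|\hat w|^2d\Omega\Big)^{1/2}\le\sqrt{1+\delta}+o(1).$$

Equation (S4) implies $K^2\le[1+\delta+o(1)]\Lambda(T+2d)$. Finally, $T+2d\le\Theta/(1-\delta)+o(\Theta)$. Letting $\delta\to0$ yields

$$F\le K^2\le[1+o(1)]F_{\rm B}.\tag{S5}$$

### C. Lower bound when $N^2T^2/F_{\rm B}\to\infty$

Let $K_\lambda$ be the value of Eq. (3) under the stronger constraint $|u|\le\lambda N$. Multiplying its maximizer by $1/\lambda$ and using Eq. (5) gives

$$F\ge K_\lambda^2/(1+\pi^2\lambda^2).$$

It therefore suffices to show that $K_\lambda^2\ge[1-o(1)]F_{\rm B}$ for each fixed $\lambda$.

Apply Eq. (S1) with $G=A=\lambda J_z$. There is a vector $\eta$ such that $g(t)\equiv1-{\rm Re}\langle v(t),\eta\rangle$ satisfies

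$$\lambda N\int_{-T/2}^{T/2}|g|\,dt+\|\eta\|\le K_\lambda+1\le2\sqrt{F_{\rm B}},\tag{S6}$$

where the last step holds eventually by Eq. (S5). Define

$$d=\begin{cases}(1-\delta)^2\pi^{-1}\ln\ln N&\text{if }\ln\ln N\ge\delta T,\\0&\text{otherwise},\end{cases}$$

and $L=T+2d$. In either case $L\ge(1-\delta)^2\Theta$. We claim that

$$\int_{-L/2}^{L/2}|g|\,dt=o(L).\tag{S7}$$

The interval $|t|\le T/2$ contributes $o(T)$ by Eq. (S6). It remains to treat the two outer intervals when $d>0$. In that case $N\to\infty$ and $F_{\rm B}=O[(\ln\ln N)^{s+1}]$. We use the standard estimate for analytic continuation along a strip [20], in three steps.

First, the exponential cutoff of $I$ makes $g$ analytic for $|{\rm Im}\,t|<\frac12$. Put $h=(1-\delta)/2$. By the Cauchy-Schwarz inequality and Eq. (S6), both $|g|$ and $|g'|$ are at most $E\equiv c\sqrt{F_{\rm B}}$ on $|{\rm Im}\,t|\le h$.

Second, on the segment $J=[T/2-T_0,T/2]$ we have $\int_J|g|\le cE/N$. Together with $|g'|\le E$, this gives $\max_J|g|\le cEN^{-1/2}$.

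Third, let $t_J$ be the midpoint of $J$. The map $z=\tanh[\pi(t-t_J)/4h]$ sends the strip to the unit disk, and sends $J$ to a fixed segment. The harmonic measure $\mu(z)$ of this segment in the slit disk is at least $c(1-|z|)$. Indeed, $\mu$ has a positive minimum on a circle about the origin that encloses the segment. The minimum principle then gives the bound inside the circle, and comparison with $\ln(1/|z|)$ gives it outside. For $T/2\le t\le T/2+d$, we obtain

$$\mu\ge c\,e^{-\pi d/(1-\delta)}=c\,(\ln N)^{\delta-1}.$$

The two-constants theorem [21] bounds $|g|$ by $E^{1-\mu}(\max_J|g|)^\mu$. Hence

$$|g(t)|\le E\exp[-c(\ln N)^\delta]\to0$$

uniformly on this interval. The other end is treated in the same way, which proves Eq. (S7).

Let $w$ be the optimal window of Sec. III A, with length $L$ and unit integral. Since $\max|w|=O(1/L)$, Eq. (S7) gives

$$1-o(1)=\int w\,(1-g)\,dt={\rm Re}\Big\langle\int w\,v\,dt,\ \eta\Big\rangle\le\sqrt{\chi[w]}\,\|\eta\|\le\frac{\|\eta\|}{\sqrt{\Lambda(L)}}.$$

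The last step uses $e^{-\Omega}\le1$ and the equality case of Eq. (S4). By Eq. (S6), $K_\lambda^2\ge[1-o(1)]\Lambda(L)$. Letting $\delta\to0$ and then $\lambda\to0$, and using Eq. (S5), gives $F/F_{\rm B}\to1$.

### D. Lower bound when $N^2T^2/F_{\rm B}$ is bounded

In this case $\Theta=O(T)$. Otherwise $\Theta$ would be of order $\ln\ln N$ along a subsequence, and $N^2T_0^2/F_{\rm B}$ would diverge.

Take $u=Ny(t/T)$, with $0\le y\le1$ smooth and supported in $(-\frac12,\frac12)$. Rescaling the frequency integral gives

$$\chi=O(N^2T^{1-s})=O(N^2T^2/F_{\rm B}).$$

By Eq. (5), $F\ge(\int y)^2N^2T^2e^{-\chi}$, so $F\asymp N^2T^2$. If $N^2T^2/F_{\rm B}\to0$, then $\chi\to0$, and letting $\int y\to1$ gives $F/(N^2T^2)\to1$. This completes the proof of Eq. (9).

For private baths, convexity allows all $u_n$ to equal a common $y$. With $u=\sqrt N\,y$, we have $|u|\le\sqrt N$, $\chi=\chi[u]$ and $\varphi=\sqrt N\,\hat u(0)$. This is the problem just solved, with $N$ replaced by $\sqrt N$ and all Fisher informations multiplied by $N$. The replacement shifts $\Theta$ only by a constant, which gives the result in the main text.

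## IV. Collective bosonic noise with a reset bath

Let $F(t)$ be the optimal QFI of one shot of duration $t$. A free GHZ state has $\chi\le N^2\chi_0^2t^2$, so

$$F(t)/t\ge N^2t\,e^{-N^2\chi_0^2t^2}.$$

At $t=1/(\sqrt2N\chi_0)$ the right side equals $N/(\sqrt{2e}\,\chi_0)$. This proves the right inequality in Eq. (10).

For the left inequality, consider first $t\le N^{-1/3}$. Put $\xi\equiv N\chi_0t$, and use Eq. (S2) with

$$\eta=\frac{\xi^2}{1+\xi^2}\,\frac{v(0)}{\chi_0^2}.$$

Since ${\rm Re}\,C(t)=\chi_0^2+O(t^2)$ and ${\rm Im}\,C(t)=O(t)$, we have

$$r=\frac{\xi}{\chi_0(1+\xi^2)}+O(Nt^3),\qquad\|\eta\|=\frac{\xi^2}{\chi_0(1+\xi^2)},\qquad\kappa=O(Nt^2).$$

In particular $r=O(1)$, so that

$$\frac{F(t)}{Nt}\le\frac{\xi}{\chi_0(1+\xi^2)}+O(t)\le\frac1{2\chi_0}+O(N^{-1/3}).$$

For $N^{-1/3}\le t\le T$, $K$ is nondecreasing in time, because $D$ can be extended by zero. Equation (S5) then gives

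$$\frac{F(t)}{Nt}=O\big[N^{-2/3}(\ln\ln N)^{s+1}\big]\to0 .$$

Thus $\sup_{t\le T}F(t)/t\le[1+o(1)]N/(2\chi_0)$, which proves Eq. (10).
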